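\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\newcommand{\pr}{\text{pr}}
\newcommand{\var}{\text{var}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\title{Optimal sensitivity analysis for weak nulls in matched observational studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a positive sample average treatment effect can be detected in a matched observational study with heterogeneous effects and hidden bias of magnitude at most $\Gamma$. Fogarty showed, for monotone functions of within-set mean differences and for some $\Gamma$, that worst-case expectations computed under Fisher's sharp null fail under Neyman's weak null. We prove that they fail for every informative statistic, every set size $n\geq3$ and every $\Gamma>1$, even with binary outcomes. We then construct a test that is valid over the whole weak null and has the largest design sensitivity of any valid test, for every distribution with four moments. Among tests using only mean differences, the optimum is found by a linear program for $n-1$ knots, and it improves on the existing valid tests even for pairs. Finally, when effects are in fact constant, protecting against heterogeneity multiplies the necessary bias correction by at most $2-2/n$. No test achieves a smaller factor for all $\Gamma$.
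\end{abstract}

\section{Introduction}

Matching removes differences between treated and control individuals in the covariates that were measured, and leaves open the possibility of differences in those that were not. A sensitivity analysis asks how strongly an unmeasured covariate would have to influence treatment assignment before a finding could be explained away. Under the model of \citet{obs} this question has a well-developed answer for Fisher's sharp null of no effect for anyone, as the worst-case expectation of a statistic can be computed one matched set at a time \citep{gas00}. Investigators often care about the average effect instead, and do not wish to assume that effects are constant.

For matched pairs, \citet{fog20} showed that a studentized version of the usual analysis remains valid for Neyman's weak null of no effect on average. \citet{fog23} found that multiple controls change the picture. His main theorem states that for any monotone, nonconstant function of the within-set mean difference, there are set sizes and a degree of hidden bias at which the sharp-null calculation fails under the weak null. He also gave one test that is valid for the whole weak null but can be very conservative, and another that is sharp for constant effects but needs further assumptions. Related work treats binary outcomes by integer programming \citep{fog17}, extends weak-null tests to treatment doses \citep{zha24}, and develops the second of Fogarty's statistics as a general device for sharp nulls \citep{fog25}. To our knowledge it has remained unknown whether some other statistic escapes the impossibility theorem, what the best valid test is, and how much conservativeness is unavoidable.

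Sharp bounds are better understood when individuals are sampled independently from a population. \citet{dor23} and \citet{dor21} obtain them for the marginal sensitivity model through quantile balancing and conditional value at risk, and \citet{yad22} study Rosenbaum's model in that setting. Those results do not cover inference conditional on a fixed collection of matched sets, where the potential outcomes within a set are arbitrary. We nonetheless borrow two ideas from this literature. One is to place the kink of a worst-case weighting estimator at a quantile. The other, emphasized by \citet{ji23}, is that any feasible dual variable gives a valid bound, so that it may be estimated without endangering validity. Choosing a test on a small planning sample follows \citet{hel09}.

This work answers the three questions. Theorem \ref{thm:impossible} in \S\ref{sec:impossible} extends the impossibility result to every informative statistic, every $n\geq3$ and every $\Gamma>1$. In \S\ref{sec:sharp} we characterize the sharp lower bound on the average effect, and describe all valid ways of using the mean differences. Theorem \ref{thm:optimal} in \S\ref{sec:test} shows that a valid test can be consistent if and only if this bound exceeds the null value, and gives a single test that is consistent whenever any is. In \S\ref{sec:price} we show that every valid test, however it combines the matched sets, loses power under constant effects with errors as ordinary as the normal, and we find the optimal $\Gamma$-free constant for that loss. Proofs are in the appendix.

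\section{Notation for matched observational studies}
\subsection{Matched sets and their observed responses}

The study has $B$ matched sets, each with one treated individual and $n-1\geq1$ controls, and $N=nB$. Unequal sizes and full matching are taken up in \S\ref{sec:unequal}. Individual $j$ in set $i$ has fixed potential outcomes $r_{Tij}$ and $r_{Cij}$, treatment indicator $Z_{ij}$ and observed response $R_{ij}$. We regard the covariates as having been used in forming the sets, so a test is any possibly randomized function of the indicators and responses.

When discussing one set we write $t,c\in\RR^n$ for its potential outcomes under treatment and control, and $c_{-j}$ for $c$ without its $j$th entry. If individual $j$ is treated we see $o_j=(t_j;c_{-j})$. The order of the controls is disregarded, so $o_j$ lies in
\[
\cO=\{(y;x)\in\RR\times\RR^{n-1}:x_1\leq\cdots\leq x_{n-1}\}.
\]
Let $O_i$ be the observation actually made in set $i$. The treated-minus-control mean difference is $d(y;x)=y-\bar x$, and we put $\hat\tau_i=d(O_i)$ and $\delta_j=d(o_j)$. The average effect in the set is $\bar t-\bar c=\bar\delta$. We write $v^+=\max(v,0)$ and $v^-=\max(-v,0)$.

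\subsection{Hidden bias and the weak null}

Conditional on the matched structure, the model of \citet[Chapter 4]{obs} makes assignments independent across sets, with individual $j$ of a set treated with probability
\begin{equation}\label{eq:model}
\varrho_j=\frac{w_j}{w_1+\cdots+w_n},\qquad w\in[1,\Gamma]^n.
\end{equation}
The weights $w$ are unknown and may differ between sets. We take $\Gamma>1$ throughout, and call $\omega=(t,c,\varrho)$ a \textit{configuration}. The estimand is $\bar\tau=N^{-1}\sum_{i,j}(r_{Tij}-r_{Cij})$.

We test $\bar\tau\leq\tau_0$, the form of the weak null that corresponds to a lower confidence bound. Let $\mathcal S_B(M)$ be the collection of studies with $B$ sets that satisfy (\ref{eq:model}) and $N^{-1}\sum_{i,j}(r_{Tij}^4+r_{Cij}^4)\leq M$. Fix $0<\alpha\leq1/2$. A sequence of tests is \textit{valid at $\Gamma$} if, for every $M$, its largest rejection probability over the studies in $\mathcal S_B(M)$ with $\bar\tau\leq\tau_0$ has limit superior at most $\alpha$.

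Power is evaluated when the $O_i$ are independent draws from a distribution $P$ on $\cO$ and the individuals in each set are labelled at random. The \textit{design sensitivity} of a procedure is the supremum of the $\Gamma$ at which its power tends to one \citep{ros04}.

\section{Review: Existing analyses for sharp and weak nulls}\label{sec:review}

Let $h$ be a function on $\cO$. Under the sharp null $t=c=r$, and the worst-case expectation of $h$ is
\[
\mu_h(r)=\max_{\varrho}\sum_{j=1}^n\varrho_j\,h(r_j;r_{-j}),
\]
the maximum being over (\ref{eq:model}). The analysis of \citet{gas00} is built on $\sum_i\{h(O_i)-\mu_h(R_i)\}$. Theorem 1 of \citet{fog23} shows that when $h$ is a nondecreasing, nonconstant function of $d$, this sum has positive expectation under the weak null for some design and some $\Gamma$. The proof there takes $n=3$ and $\Gamma>1+3/\sqrt2$.

With equal set sizes, the two statistics proposed by \citet{fog23} are positive multiples of
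\begin{align*}
\bar D&=B^{-1}\sum_{i=1}^B\{(\hat\tau_i-\tau_0)^+-\Gamma(\hat\tau_i-\tau_0)^-\},\\
\tilde K&=B^{-1}\sum_{i=1}^B\{(\hat\tau_i-\tau_0)^+-\Gamma_n(\hat\tau_i-\tau_0)^-\},\qquad
\Gamma_n=\Gamma\,\frac{\Gamma(n-1)+1}{\Gamma+n-1}.
\end{align*}
The expectation of $\tilde K$ is nonpositive throughout the weak null. That of $\bar D$ is nonpositive when all effects equal $\tau_0$, and is then exactly zero if
\begin{equation}\label{eq:lf}
w_j=\Gamma\ \text{ when } c_j\geq\bar c,\qquad w_j=1\ \text{ otherwise}.
\end{equation}
For pairs the two statistics agree, and give the test of \citet{fog20}.

\section{An impossibility result for arbitrary statistics}\label{sec:impossible}

A statistic could make use of ranks, of the spread of the controls, or of the level of the responses, none of which is available to a function of the mean difference. One might also hope that the two nulls can be reconciled when $\Gamma$ is small or outcomes are binary. None of this helps.

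Let $\mathcal Y\subseteq\RR$ be the set of possible outcomes. Call $h$ \textit{informative} if, for some $r\in\mathcal Y^n$, the value of $h(r_j;r_{-j})$ depends on $j$. If $h$ is not informative then $h(O_i)-\mu_h(R_i)$ is identically zero. We take $\tau_0=0$; other values follow by subtracting $\tau_0$ from the treated responses.

\begin{theorem}\label{thm:impossible}
Let $n\geq3$ and $\Gamma>1$, and let $h$ be informative. There is a study of at most two matched sets, with outcomes in $\mathcal Y$ and satisfying (\ref{eq:model}), in which the $r_{Tij}$ are a permutation of the $r_{Cij}$ and
\[
\sum_iE\{h(O_i)-\mu_h(R_i)\}>0.
\]
\end{theorem}

Replicating these sets gives arbitrarily large studies in which the expectation grows linearly in $B$. No hypothesis can be removed, since $h=d$ controls the expectation under the weak null when $n=2$ or $\Gamma=1$. The failure occurs even under the narrower null that the two potential outcomes have the same empirical distribution. When $\mathcal Y=\RR$ and $n\geq3$, every nonconstant function of $d$ is informative, so Theorem 1 of \citet{fog23} is a special case.

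\section{Sharp bounds with heterogeneous effects}\label{sec:sharp}
\subsection{Valid scores and the sharp lower bound}

A distribution $Q$ on configurations \textit{generates} $P$ if drawing $\omega$ from $Q$ and then $j$ from $\varrho$ gives $o_j\sim P$. The smallest average effect compatible with $P$ is
\[
\theta_\Gamma(P)=\inf\{E_Q(\bar t-\bar c):Q\text{ generates }P\},
\]
with $\inf\emptyset=+\infty$. Define $\theta^\circ_\Gamma(P)\leq\theta_\Gamma(P)$ in the same way, asking only that $Q$ reproduce the distribution of the mean difference.

Call a measurable function $f$ on $\cO$ a \textit{valid score} if
\begin{equation}\label{eq:valid}
\sum_{j=1}^n\varrho_jf(o_j)\leq\bar t-\bar c\qquad\text{for every configuration}.
\end{equation}
The average of a valid score over the matched sets has expectation at most $\bar\tau$ in every study, and $E_Pf\leq\theta_\Gamma(P)$ whenever $f$ is integrable. Nothing is lost by restricting attention to such averages.

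\begin{theorem}\label{thm:dual}
If $P$ has a finite first moment, then
\[
\theta_\Gamma(P)=\sup\{E_Pf:f\text{ is a Lipschitz valid score}\},
\]
and the infimum defining $\theta_\Gamma(P)$ is attained when it is finite. The same holds for $\theta^\circ_\Gamma(P)$ with scores that are functions of $d$.
\end{theorem}

\subsection{A complete class of scores based on mean differences}

For $k=1,\dots,n-1$ let $A_k=1+k(\Gamma-1)/n$. For a vector of knots $q\in\RR^{n-1}$ define
\begin{equation}\label{eq:fq}
f_q(v)=\min_{1\leq k\leq n-1}\left[q_k+A_k\left\{\frac{(v-q_k)^+}{\Gamma}-(v-q_k)^-\right\}\right].
\end{equation}
We also write $f_q$ for the score $f_q\circ d$. The $k$th term in the minimum guards against sets in which exactly $k$ individuals have weight $\Gamma$.

\begin{theorem}\label{thm:complete}
A measurable function of $d$ is a valid score if and only if it is bounded above by some $f_q$. Consequently, if $P$ has a finite first moment,
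\[
\theta^\circ_\Gamma(P)=\max_{q\in\RR^{n-1}}E_Pf_q.
\]
When $n=2$ every valid score is bounded above by some $f_q$, and $\theta_\Gamma=\theta_\Gamma^\circ$.
\end{theorem}

Each $f_q(v)$ is a minimum of $2(n-1)$ affine functions of $(q,v)$, so maximizing its sample average is a linear program. Placing every knot at zero gives
\[
f_0(v)=A_1v^+/\Gamma-A_{n-1}v^-=(A_1/\Gamma)(v^+-\Gamma_nv^-).
\]
Thus $\tilde K$ is the member of the class with every knot at $\tau_0$. \citet{fog23} showed that its bound on the expectation is attained by some potential outcomes. For continuous data it is nevertheless never the best choice when there are multiple controls.

\begin{proposition}\label{prop:strict}
Let $n\geq3$, let $P$ have a finite first moment, and suppose $\pr(\hat\tau_i=\tau_0)=0$. Then $\theta_\Gamma^\circ(P)>E_Pf_{(\tau_0,\dots,\tau_0)}$.
\end{proposition}

\section{Variance estimation and an optimal sensitivity analysis}\label{sec:test}
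\subsection{Choosing the score from the data}

Condition (\ref{eq:valid}) holds set by set, so a score chosen using some sets remains valid on the others. Let $\cV_B$ be the class of valid scores for which the Lipschitz constant and $|f(0)|$ are at most $2\Gamma+\log B$. It contains $f_0$. Use the first $m=\lceil B^{2/3}\rceil$ sets as a planning sample, and let $\hat f$ maximize $m^{-1}\sum_{i\leq m}f(O_i)$ over $\cV_B$ to within $1/B$. For measurability, take the first such element of a fixed countable subset that is dense under locally uniform convergence.

Put $\xi_i=f_0(O_i)$ for $i\leq m$ and $\xi_i=\hat f(O_i)$ for $i>m$. Let $s^2$ be the empirical variance of $\xi_{m+1},\dots,\xi_B$, with divisor $B-m$, and define
\begin{equation}\label{eq:L}
L_B=\frac1B\sum_{i=1}^B\xi_i-\frac{\Phi^{-1}(1-\alpha)\,s+1/\log B}{\sqrt B},
\end{equation}
where $\Phi$ is the standard normal distribution function. The term $1/\log B$ removes the need to assume that the variance is bounded away from zero. Define $L_B^\circ$ in the same way, with $\cV_B$ replaced by $\{f_q:\max_k|q_k|\leq\log B\}$.

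\subsection{The boundary of what can be detected}

\begin{theorem}\label{thm:optimal}
Let $n\geq2$ and $\Gamma>1$, and let $P$ have a finite fourth moment.
\begin{itemize}
\item[(a)] For every $M$, $\limsup_{B\to\infty}\sup_{\mathcal S_B(M)}\pr(L_B>\bar\tau)\leq\alpha$. In particular, rejecting when $L_B>\tau_0$ is valid at $\Gamma$.
\item[(b)] Under $P$, $L_B\to\theta_\Gamma(P)$ in probability. The power of this test therefore tends to one if $\theta_\Gamma(P)>\tau_0$.
\item[(c)] The power under $P$ of any test valid at $\Gamma$ has limit superior at most $\alpha$ if $\theta_\Gamma(P)<\tau_0$, and at most $(1+\alpha)/2$ if $\theta_\Gamma(P)=\tau_0$.
\end{itemize}
The same statements hold for $L_B^\circ$ and $\theta_\Gamma^\circ$, with (c) restricted to tests that depend only on $(\hat\tau_1,\dots,\hat\tau_B)$.
\end{theorem}

The largest design sensitivity available for the weak null is therefore $\sup\{\Gamma:\theta_\Gamma(P)>\tau_0\}$, and $L_B$ attains it without knowledge of $P$. Since $E_Pf_q$ is continuous in $\Gamma$, Proposition \ref{prop:strict} shows that under its hypotheses $L_B^\circ$ already has strictly larger design sensitivity than $\tilde K$ whenever the latter's lies in $(1,\infty)$.

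\begin{example}\label{ex:normal}
Let $\tau_0=0$ and $\hat\tau_i\sim\mathcal N(\mu,\sigma^2)$, and write $\phi=\Phi'$. For pairs the best knot is the $1/(1+\Gamma)$ quantile, as in the formula of \citet{roc00} for conditional value at risk, and
\[
\theta_\Gamma(P)=\mu-\sigma\,\frac{\Gamma^2-1}{2\Gamma}\,\phi\left\{\Phi^{-1}\left(\frac1{1+\Gamma}\right)\right\}.
\]
At $\mu/\sigma=1$ the design sensitivity is $20.9$, against $13.0$ for the test of \citet{fog20}.

Now take five controls per set and $\Gamma=3$. The test based on $\tilde K$ is consistent when $\mu/\sigma$ exceeds about $0.707$. The test based on $\bar D$, which is not valid for the weak null, needs about $0.436$. Integrating (\ref{eq:fq}) with $q_k=\mu+\sigma(0.3-0.35k)$ gives $E_Pf_q\approx\mu-0.485\sigma$, so $L_B^\circ$ is consistent once $\mu/\sigma\geq0.49$. About four fifths of the gap between the two existing tests is recovered.
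\end{example}

\subsection{Unequal set sizes and full matching}\label{sec:unequal}

In a set with a single control, the probability that individual $j$ is the control again has the form (\ref{eq:model}). Replacing $(t,c)$ by $(-c,-t)$ reduces such a set to the case above. Suppose a study has finitely many types of set, with type $\ell$ containing a limiting fraction $\pi_\ell>0$ of the individuals. Choose $\hat f$ separately for each type, and multiply $\xi_i$ by $n_iB/N$, where $n_i$ is the size of set $i$. The proof of Theorem \ref{thm:optimal} changes only by these bounded weights, and the threshold becomes $\sum_\ell\pi_\ell\,\theta_\Gamma(P_\ell)$, where $P_\ell$ is the distribution for type $\ell$.

\section{The price of heterogeneity when effects are constant}\label{sec:price}
\subsection{No valid test is sharp under constant effects}

Theorem \ref{thm:impossible} concerns sums over matched sets that are centered at their sharp-null expectation. Theorem \ref{thm:optimal} lets us consider all tests. Let $\nu$ be a distribution on $\RR^n$ with a finite fourth moment, not concentrated on constant vectors. Draw $r$ from $\nu$, set $t=c=r$, and assign treatment with the weights (\ref{eq:lf}). Call the distribution of the resulting observation $P_\nu$. The sharp null holds, so $\theta_\Gamma(P_\nu)\leq0$.

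Adding a constant effect $\tau$ increases $\theta_\Gamma$ by $\tau$. The test of no effect based on $\bar D$ has power tending to one for every $\tau>0$. By Theorem \ref{thm:optimal}, no test valid for the weak null has limiting power above $\alpha$ when $0<\tau<-\theta_\Gamma(P_\nu)$. This interval of undetectable effects is not an artifact of unusual distributions.

\begin{theorem}\label{thm:generic}
Let $n\geq3$ and $\Gamma>1$. If $\nu$ has a continuous, strictly positive density, then $\theta_\Gamma(P_\nu)<0$.
\end{theorem}

\subsection{The optimal constant}

The natural unit for the length of this interval is the bias $\beta(\nu)=E_{P_\nu}(\hat\tau_i)>0$ of the difference in means. This is the correction that suffices when effects are known to be constant. Define
\[
\lambda_n(\Gamma)=\sup_\nu\frac{-\theta_\Gamma(P_\nu)}{\beta(\nu)},\qquad
\lambda^\circ_n(\Gamma)=\sup_\nu\frac{-\theta^\circ_\Gamma(P_\nu)}{\beta(\nu)}.
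\]
In the worst case the best valid procedure must subtract $1+\lambda_n(\Gamma)$ times the bias from the difference in means.

\begin{theorem}\label{thm:price}
Let $n\geq3$ and $\Gamma>1$.
\begin{itemize}
\item[(a)] $\lambda_n^\circ(\Gamma)=1-2/n$.
\item[(b)] $\lambda_3(\Gamma)=1/3$, and for every $n\geq3$,
\[
\max\left\{\frac14,\ 1-\frac2{\sqrt n},\ \frac{\Gamma-1}{\Gamma-1+(n-1)(n-2)}\right\}\leq\frac{\lambda_n(\Gamma)}{1-2/n}\leq1.
\]
In particular, $\sup_{\Gamma>1}\lambda_n(\Gamma)=1-2/n$.
\item[(c)] If $n\geq4$ and $\Gamma^2<2(n-2)/(n-1)$, then $\lambda_n(\Gamma)<1-2/n$.
\end{itemize}
\end{theorem}

Protection against heterogeneity thus multiplies the bias correction by at most $2-2/n$. This factor is exact at every $\Gamma$ for tests based on mean differences. For arbitrary tests it is exact when $n=3$, in the limit $\Gamma\to\infty$ for each $n$, and in the limit $n\to\infty$ uniformly in $\Gamma$. It is tempting to conjecture that it is always exact, and part (c) refutes this. With three or more controls, their dispersion can carry information about the average effect that the mean difference lacks.

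\section{Discussion}

Two sources of conservativeness in testing weak nulls can now be separated. One is intrinsic: with multiple controls, heterogeneous effects can reproduce the entire distribution of data from a study with constant effects while having a smaller average. The other comes from placing every knot at $\tau_0$ and can be removed. In Example \ref{ex:normal} the second is much the larger. For applications $L_B^\circ$ is the natural choice, as it needs only a linear program. For continuous outcomes and $n\geq3$, computing $L_B$ is an infinite-dimensional problem, and its role here is to show that the boundary in Theorem \ref{thm:optimal} can be reached.

Our optimality concerns design sensitivity. We have not studied local power or finite-sample performance, and the tuning constants in (\ref{eq:L}) were chosen for ease of proof. For $n\geq4$ and fixed $\Gamma$, we have determined $\lambda_n(\Gamma)$ only up to the bounds in Theorem \ref{thm:price}.

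\appendix
\begin{center}\LARGE Appendix\end{center}

\section{Proofs and Derivations}

\subsection{Proof of Theorem \ref{thm:impossible}}

Let $g(y;x)=h(y;x)-\mu_h(y,x)$, which is well defined because $\mu_h$ is symmetric. Put $G=\Gamma g^+-g^-$, and define
\[
M(t,c)=\max_\varrho\sum_j\varrho_jg(t_j;c_{-j}),\qquad T(t,c)=\sum_jG(t_j;c_{-j}).
\]
Since $T(t,c)=\max_{w\in[1,\Gamma]^n}\sum_jw_jg(t_j;c_{-j})$, the quantities $M$ and $T$ have the same sign. By the definition of $\mu_h$ we have $M(r,r)=T(r,r)=0$ for all $r$. In particular $g$ vanishes on constant observations.

Suppose no study of the stated kind exists. Then the sum of $M$ is nonpositive over any one or two sets whose treated outcomes are a permutation of their control outcomes. We show that $g\equiv0$, so that $h$ is not informative.

\textit{Step 1: $g(b;a,\dots,a)=0$ for distinct $a,b\in\mathcal Y$.} Let $x^k$ be the control vector with $k$ entries $b$ and $n-1-k$ entries $a$, and let $\Delta_k=G(b;x^k)-G(a;x^k)$. For $1\leq k\leq n-1$, let $c$ have $k$ entries $b$ and $n-k$ entries $a$, and obtain $t$ by exchanging one $a$ with one $b$. Then
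\[
0\geq T(t,c)-T(c,c)=\Delta_k-\Delta_{k-1}.
\]
Hence $\Delta_{n-1}\leq\Delta_0$.

Next take one set with $c=(a,\dots,a)$ and $t=(b,a,\dots,a)$, and a second with $a$ and $b$ interchanged. The probability $\varrho_1$ ranges from $1/\{1+(n-1)\Gamma\}$ to $\Gamma/(\Gamma+n-1)$. The two values of $M$ are therefore $\chi(\Delta_0)$ and $\chi(-\Delta_{n-1})$, where
\[
\chi(v)=\frac{v^+}{\Gamma+n-1}-\frac{v^-}{1+(n-1)\Gamma}.
\]
As $\chi$ is increasing,
\[
0\geq\chi(\Delta_0)+\chi(-\Delta_0)=|\Delta_0|\left\{\frac1{\Gamma+n-1}-\frac1{1+(n-1)\Gamma}\right\}.
\]
The factor in braces is positive because $(n-2)(\Gamma-1)>0$. Thus $G(b;x^0)=\Delta_0=0$.

\textit{Step 2: $G(y;x)$ does not depend on $y$.} Take one set with $t=(y,x)$ and $c=(y',x)$. Take a second with control outcomes $(y,\dots,y)$ and treated outcomes $(y',y,\dots,y)$, which has $M=0$ by Step 1. The first set must then have $M\leq0$, so
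\[
G(y;x)-G(y';x)=T(t,c)-T(c,c)\leq0.
\]
Interchanging $y$ and $y'$ gives equality, and we write $G(x)$ for the common value.

\textit{Step 3.} Fix $a\in\mathcal Y$ and induct on the number $p$ of entries of $x$ that differ from $a$. With $c=(a,x)$, the equation $T(c,c)=0$ says that $(n-p)G(x)$, plus $p$ values of $G$ at vectors with $p-1$ such entries, is zero. Since $p\leq n-1$, we get $G(x)=0$. \qed

\subsection{Proof of Theorem \ref{thm:dual}}

We write $\mu f$ for $\int f\,d\mu$. We use the validity of $f_0$, which is shown in \S\ref{app:complete} without reference to the present theorem.

Norm the finite signed measures on $\cO$ with finite first moment by the supremum of $\mu f$ over $1$-Lipschitz $f$ with $|f(0)|\leq1$. On probability measures this gives the Wasserstein distance $W_1$. Convergence in $W_1$ implies weak convergence and uniform integrability of $\|o\|$ \citep[Chapter 6]{vil09}. Finitely supported measures are dense, so every continuous linear functional has the form $\mu\mapsto\mu g$, where $g(o)$ is its value at the point mass at $o$ and is Lipschitz.

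Let $\mathcal E$ be the convex set of pairs $(P',e)$ such that $P'$ has a finite first moment and is generated by some $Q$ with $E_Q(\bar t-\bar c)\leq e$. Suppose $(P_k,e_k)\in\mathcal E$ converges to $(P,e)$, with generating distributions $Q_k$. We have $\|(t,c)\|\leq n\max_j\|o_j\|$ and $\varrho_j\geq1/(n\Gamma)$. Hence, for every $A>0$,
\[
E_{Q_k}\big[\|(t,c)\|\,1\{\|(t,c)\|>nA\}\big]\leq n^2\Gamma\,E_{P_k}\big[\|o\|\,1\{\|o\|>A\}\big].
\]
The $Q_k$ are therefore tight and $\bar t-\bar c$ is uniformly integrable under them. The maps $\omega\mapsto(o_j,\varrho_j)$ are continuous, so a weak limit point generates $P$ and has mean effect at most $e$. Thus $(P,e)\in\mathcal E$. In particular the infimum is attained when finite.

Now let $e<\theta_\Gamma(P)$. By the last paragraph $(P,e)$ is at positive distance from $\mathcal E$. The Hahn--Banach theorem gives a Lipschitz $g$ and a number $b$ such that, after adding a constant to $g$,
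\[
Pg-be>0\geq P'g-be'\qquad\text{for all }(P',e')\in\mathcal E.
\]
Letting $e'\to\infty$ shows $b\geq0$. Taking $Q$ to be a point mass gives $\sum_j\varrho_jg(o_j)\leq b(\bar t-\bar c)$ for every configuration. If $b>0$, then $g/b$ is valid and has expectation above $e$. If $b=0$, then $f_0+Ag$ is valid for every $A>0$, and its expectation exceeds $e$ for large $A$. The reverse inequality follows by integrating (\ref{eq:valid}).

Every $\delta\in\RR^n$ arises from $t=\delta$ and $c=0$. The same argument, with configurations $(\delta,\varrho)$ and observations $\delta_j$, therefore proves the claim for $\theta_\Gamma^\circ$. \qed

\subsection{Proofs of Theorem \ref{thm:complete} and Proposition \ref{prop:strict}}\label{app:complete}

Condition (\ref{eq:valid}) says that $\sum_jw_j\{f(o_j)-\bar\delta\}\leq0$ for all $w\in[1,\Gamma]^n$. By linearity it suffices to check $w\in\{1,\Gamma\}^n$. The two constant vectors may be omitted, since they are positive multiples of the sum of the vectors with exactly one entry $\Gamma$. If $w$ has $k$ entries $\Gamma$, then $\sum_jw_j=nA_k$. So $f$ is valid if and only if
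\begin{equation}\label{eq:vertex}
\sum_jw_jf(o_j)\leq A_k\sum_j\delta_j
\end{equation}
for all $t$ and $c$, all $1\leq k\leq n-1$, and all such $w$.

The $k$th term in (\ref{eq:fq}) is the minimum of the two lines $q_k+A_k(v-q_k)/w$ with $w\in\{1,\Gamma\}$. Hence $w_jf_q(\delta_j)\leq w_jq_k+A_k(\delta_j-q_k)$, and summing over $j$ gives (\ref{eq:vertex}). So $f_q$, and any score below it, is valid.

Conversely let $f(d)$ be valid, fix $k$, and put
\[
b=\sup_v\{f(v)-A_kv/\Gamma\},\qquad b'=\sup_v\{f(v)-A_kv\}.
\]
In (\ref{eq:vertex}), give the individuals of weight $\Gamma$ one arbitrary value of $\delta_j$ and the others a second. Taking suprema yields $k\Gamma b+(n-k)b'\leq0$, so both are finite. Note that
\[
1-A_k/\Gamma=\frac{(n-k)(\Gamma-1)}{n\Gamma},\qquad 1-A_k=-\frac{k(\Gamma-1)}n.
\]
With $q_k=b/(1-A_k/\Gamma)$, the two lines have intercepts $b$ and $-k\Gamma b/(n-k)\geq b'$. Both lie above $f$. Doing this for each $k$ gives $f\leq f_q$. When $n=2$ the observations $(t_1;c_2)$ and $(t_2;c_1)$ vary freely, so the argument applies to any valid score, with suprema over $\cO$.

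The formulas for $\theta_\Gamma^\circ$, and for $\theta_\Gamma$ when $n=2$, now follow from Theorem \ref{thm:dual}. The maximum is attained because $E_Pf_q$ is continuous in $q$ and, as $A_k/\Gamma<1<A_k$, tends to $-\infty$ when $\|q\|\to\infty$.

For Proposition \ref{prop:strict}, start with all knots at $\tau_0$, raise $q_1$ by $\epsilon$ and lower $q_{n-1}$ by $\epsilon$. For fixed $v>\tau_0$ and small $\epsilon$, the minimum is attained by the line of smallest slope $A_1/\Gamma$, and it rises by $(1-A_1/\Gamma)\epsilon$. For $v<\tau_0$ it is attained by the line of largest slope $A_{n-1}$, and it rises by $(A_{n-1}-1)\epsilon$. The change is at most $\Gamma\epsilon$ in absolute value for every $v$. By dominated convergence, $E_Pf_q$ has a positive right derivative at $\epsilon=0$. \qed

\subsection{Proof of Theorem \ref{thm:optimal}}

Write $K=\log B$, $\eta=1/\log B$, $z=\Phi^{-1}(1-\alpha)\geq0$ and $B'=B-m$. Every candidate score for $L_B$ or $L_B^\circ$ has Lipschitz constant $O(K)$ and satisfies $|f(o)|\leq O(K)(1+\|o\|)$.

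\textit{Part (a).} All bounds below are uniform over $\mathcal S_B(M)$ and over the value of $\hat f$. The moment condition gives $\sum_iE\|O_i\|^4=O(B)$. Let
\[
S_1=\sum_{i\leq m}(\xi_i-E\xi_i),\qquad S_2=\sum_{i>m}(\xi_i-E'\xi_i),
\]
where a prime denotes conditioning on the planning sample. By (\ref{eq:valid}), $\sum_i\xi_i-B\bar\tau\leq S_1+S_2$. The Cauchy--Schwarz inequality gives $\var(S_1)=O\{(mB)^{1/2}\}=O(B^{5/6})$, so $S_1=o_p(\eta\sqrt B)$.

Given the planning sample, the remaining $\xi_i$ are independent and $\sum_{i>m}E'\xi_i^4=O(K^4B)$. Let $\sigma^2=B'^{-1}\sum_{i>m}\var'(\xi_i)$. Chebyshev's inequality, applied to the averages of $\xi_i$ and of $\xi_i^2$, gives
\[
s^2=\frac1{B'}\sum_{i>m}E'\xi_i^2-\Big(\frac1{B'}\sum_{i>m}E'\xi_i\Big)^2+O_p(K^2B^{-1/2})\geq\sigma^2-O_p(K^2B^{-1/2}).
\]
Hence $s\geq\sigma-o_p(\eta)$. Outside an event of probability $o(1)$, the inequality $L_B>\bar\tau$ therefore implies
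\[
S_2/\sqrt{B'}>z\sigma+\eta/2.
\]
If $\sigma\leq\eta^2$, this has conditional probability at most $4\eta^2$ by Chebyshev's inequality. If $\sigma>\eta^2$, the Berry--Esseen theorem for independent summands bounds it by $\alpha+O(K^3\eta^{-6}B^{-1/2})=\alpha+o(1)$.

\textit{Part (b).} Let $P_m$ be the empirical distribution of the planning sample. Theorem 1 of \citet{fou15} implies that $EW_1(P_m,P)=O(m^{-1/(n+1)})$ for a distribution on $\RR^n$ with a finite fourth moment. Hence $\sup_{f\in\cV_B}|P_mf-Pf|\leq O(K)\,W_1(P_m,P)=o_p(1)$, and $P\hat f=\sup_{f\in\cV_B}Pf+o_p(1)$. Every Lipschitz valid score eventually belongs to $\cV_B$, so this supremum increases to $\theta_\Gamma(P)$ by Theorem \ref{thm:dual}. Chebyshev's inequality gives $L_B=(B'/B)P\hat f+o_p(1)$, which proves the claim, including when $\theta_\Gamma(P)=\infty$. For $L_B^\circ$ use Theorem \ref{thm:complete} instead.

\textit{Part (c).} Let $Q$ attain $\theta_\Gamma(P)\leq\tau_0$. Draw $B$ configurations independently from $Q$, label the individuals in each at random, and assign treatment. The observed data have exactly the distribution under which power is computed.

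Because $\varrho_j\geq1/(n\Gamma)$, the potential outcomes have finite fourth moments under $Q$. For large $M$ the random study thus lies in $\mathcal S_B(M)$ with probability tending to one. If $p_B$ is the probability that it has $\bar\tau\leq\tau_0$, then conditioning on the study bounds the power of a valid test by $\alpha p_B+1-p_B+o(1)$. When $\theta_\Gamma(P)<\tau_0$, the law of large numbers gives $p_B\to1$. When $\theta_\Gamma(P)=\tau_0$, either $p_B=1$ or the central limit theorem gives $p_B\to1/2$. For tests based on mean differences, use a $Q$ attaining $\theta^\circ_\Gamma(P)$ with $c=0$. \qed

\subsection{Emitting the same observations at lower cost}\label{app:emit}

It is convenient to work with unnormalized measures. A \textit{weighted set} $(t,c,w)$, with $w\in[1,\Gamma]^n$, \textit{emits} mass $w_j$ at each $o_j$ and has \textit{cost} $(\sum_jw_j)(\bar t-\bar c)$. A \textit{family} is a finite measure on weighted sets, and its emitted measure and cost are obtained by integration. Suppose a family emits a measure $\mathsf P$ of total mass $|\mathsf P|$ at cost $C$. Reweighting it by $\sum_jw_j/|\mathsf P|$ gives a distribution that generates $\mathsf P/|\mathsf P|$ and has mean effect $C/|\mathsf P|$.

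Let $S(r)$ be the weighted set with $t=c=r$ and weights (\ref{eq:lf}). It has zero cost. Since $\delta_j=n(r_j-\bar r)/(n-1)$, we have $\sum_j\delta_j^+=\sum_j\delta_j^-$. Define its \textit{bias} as
\[
\sum_jw_j\delta_j=(\Gamma-1)\sum_j\delta_j^-.
\]
A family of sets $S(r)$ emits a multiple of some $P_\nu$, and its total bias is the same multiple of $\beta(\nu)$. So if such a family has bias $b>0$ and another family emits the same measure at cost $C$, then $\lambda_n(\Gamma)\geq-C/b$. In comparing emitted measures we may ignore constant observations $(a;a,\dots,a)$. These can be supplied to either family by constant sets, which have no bias and no cost.

Call an observation \textit{neutral} if $d=0$. Given a non-neutral observation $(y;x)$ and a number $a$, define a \textit{lone set} by
\[
c=(a,x),\qquad t_1=y,\qquad t_j=\text{the mean of }c_{-j}\quad(j\geq2).
\]
Its weights are $(\Gamma,1,\dots,1)$ if $d(y;x)>0$ and $(1,\Gamma,\dots,\Gamma)$ if $d(y;x)<0$. We call $a$ the \textit{added control}. The lone set emits $(y;x)$, with the mass that an individual of $S(y,x)$ gives it, together with $n-1$ neutral \textit{companions}. Its cost is $A_1d(y;x)$ in the first case and $A_{n-1}d(y;x)$ in the second. Using one lone set for each non-neutral individual of $S(r)$ thus costs
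\begin{equation}\label{eq:lone}
A_1\sum_j\delta_j^+-A_{n-1}\sum_j\delta_j^-=-\left(1-\frac2n\right)\times\text{bias of }S(r).
\end{equation}
The left side also equals $\sum_jw_jf_0(\delta_j)$ for $S(r)$. Since $f_0$ is valid, it follows that
\begin{equation}\label{eq:upper}
\lambda_n(\Gamma)\leq\lambda_n^\circ(\Gamma)\leq1-2/n.
\end{equation}
The remaining task is to account for the companions.

\subsection{Proof of Theorem \ref{thm:generic}}

Let $\Lambda$ be the family containing $S(r)$ with intensity $\nu(dr)/\sum_jw_j(r)$. It emits $P_\nu$, whose density is bounded above and away from zero on compact subsets of $\cO$. Let $\Lambda_0$ be its restriction to $r\in[0,1]^n$, with emitted measure $\mathsf P_0$ and bias $b_0>0$. Almost none of these observations is neutral.

Form a family $\Lambda_1$ of lone sets for the individuals in $\Lambda_0$. Draw the added control uniformly from $[0,1]$, and raise each companion's treated outcome by an independent uniform amount in $(0,\eta)$. By (\ref{eq:lone}) the cost of $\Lambda_1$ is $-(1-2/n)b_0+O(\eta)$, and we fix $\eta>0$ so that this is negative. The family $\Lambda_1$ emits $\mathsf P_0+\mathsf N$, where the measure $\mathsf N$ of the companions has compact support and a bounded density that vanishes outside $\{d>0\}$.

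For $\epsilon\leq1/2$, the family $\Lambda-\epsilon\Lambda_0$ emits $P_\nu-\epsilon\mathsf P_0\geq P_\nu/2$. For small $\epsilon$, the measure $\epsilon\mathsf N$ therefore has a density $\psi$ with respect to $P_\nu-\epsilon\mathsf P_0$ that satisfies $0\leq\psi\leq1-1/\Gamma$ and vanishes outside $\{d>0\}$. In $\Lambda-\epsilon\Lambda_0$ replace each weight $w_j$ by $w_j\{1-\psi(o_j)\}$. Only weights equal to $\Gamma$ change, so all weights stay in $[1,\Gamma]$. The modified family emits $P_\nu-\epsilon\mathsf P_0-\epsilon\mathsf N$ at zero cost. Adding $\epsilon\Lambda_1$ gives a family that emits $P_\nu$ at negative cost. \qed

\subsection{Proof of Theorem \ref{thm:price}}

The upper bounds in (a) and (b) are (\ref{eq:upper}).

\textit{Part (a).} Use lone sets for the individuals of $S(1,0,\dots,0)$. When only $d$ is recorded, the companions are indistinguishable from constant observations. Thus (\ref{eq:lone}) gives $\lambda_n^\circ(\Gamma)\geq1-2/n$.

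\textit{Part (b), $n=3$.} For $a<b$ with midpoint $e$, write $S[a,b]=S(a,e,b)$. Its bias is proportional to $b-a$, and it emits the neutral observation $(e;a,b)$ with mass $\Gamma$. Use lone sets for $(b;a,e)$ and $(a;e,b)$, with added controls $a$ and $e$ respectively. Their nonconstant companions are exactly the neutral observations emitted by $1/\Gamma$ copies of $S[a,e]$ and one copy of $S[e,b]$. Call these copies the offspring of $S[a,b]$.

Let generation $0$ be $S[0,1]$, with bias $b_0$. Generation $\ell$ then has bias $\rho^\ell b_0$, where $\rho=(1+1/\Gamma)/2<1$. Consider the family made of generations $0,\dots,J-1$ together with $\Gamma/(\Gamma-1)$ times generation $J$. We emit the same measure in three parts.
\begin{itemize}
\item Lone sets emit the non-neutral observations of generations $0,\dots,J-1$. Their companions supply the neutral observations of generations $1,\dots,J-1$, and a fraction $(\Gamma-1)/\Gamma$ of those of the enlarged last generation.
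\item The rest of the last generation is emitted by its own sets with the middle weight lowered from $\Gamma$ to $1$, at zero cost.
\item The neutral observation of generation $0$ is emitted by $\Gamma/2$ copies of the set with $c=(0,0,1)$, $t=(1/2,1/2,0)$ and unit weights, at zero cost.
\end{itemize}
By (\ref{eq:lone}),
\[
\lambda_3(\Gamma)\geq\frac13\cdot\frac{\sum_{\ell<J}\rho^\ell}{\sum_{\ell<J}\rho^\ell+\rho^J\Gamma/(\Gamma-1)},
\]
which tends to $1/3$ as $J\to\infty$.

\textit{Part (b), the third lower bound.} The set $S(0,1,\dots,1)$ has bias $\Gamma-1$. Use lone sets for all of its individuals, with added control $1$. The nonconstant companions place mass $(n-1)(n-2)$ on $(e;0,1,\dots,1)$, where $e=(n-2)/(n-1)$.

Add to the original family $(n-1)(n-2)/(\Gamma-1)$ copies of $S(e,0,1,\dots,1)$, each of bias $(\Gamma-1)n(n-2)/(n-1)^2\leq\Gamma-1$. Add to the second family the same copies with the first weight lowered from $\Gamma$ to $1$. The emitted measures now agree. The cost is $-(1-2/n)(\Gamma-1)$, and the bias is at most $\Gamma-1+(n-1)(n-2)$.

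\textit{Part (b), the first two lower bounds.} Fix an integer $1\leq k\leq n-2$, and put
\[
\kappa=\frac1{n-1}+\frac{n-1-k}{k\Gamma(n-1)},\qquad o^*=(0;-1,0,\dots,0).
\]
Take one copy of $S(1,-1,0,\dots,0)$ and $\kappa$ copies of $S(-1,0,\dots,0)$. This family gives $o^*$ mass $\kappa\Gamma(n-1)=\Gamma+(n-1-k)/k$, and its bias is
\[
(\Gamma-1)\left(\frac n{n-1}+\kappa\right)\leq(\Gamma-1)\,\frac{n(k+1)}{(n-1)k}.
\]
Up to constant observations, the following family emits the same measure.
\begin{itemize}
\item One copy of $S(1,-1,0,\dots,0)$ with $t_1$ changed to $0$ and the weights unchanged. It emits $o^*$ with mass $\Gamma$ in place of $(1;-1,0,\dots,0)$, and costs $-A_{n-1}$.
\item $1/k$ copies of a set with $c=(-1,0,\dots,0)$, in which $k$ of the last $n-1$ individuals have $t_j=1$ and weight $\Gamma$, and all others have $t_j=0$ and weight $1$. These emit $(1;-1,0,\dots,0)$ with mass $\Gamma$ and $o^*$ with mass $(n-1-k)/k$, and cost $(1+1/k)A_k$.
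\item $\kappa$ lone sets for $(-1;0,\dots,0)$ with added control $0$, which cost $-\kappa A_{n-1}$.
\end{itemize}
The negative of the total cost is
\begin{align*}
(1+\kappa)A_{n-1}-\left(1+\frac1k\right)A_k&=(\Gamma-1)\,\frac{n-1-k}{n-1}\left(1-\frac1n-\frac1{kn\Gamma}\right)\\
&\geq(\Gamma-1)\,\frac{n-1-k}{n-1}\left(1-\frac2n\right).
\end{align*}
Dividing by the bias gives
\[
\frac{\lambda_n(\Gamma)}{1-2/n}\geq\left(1-\frac1{k+1}\right)\left(1-\frac{k+1}n\right).
\]
With $k=1$ this is at least $1/4$ for $n\geq4$, and $n=3$ was settled above. With $k+1=\lceil\sqrt n\rceil$ it is at least $1-2/\sqrt n$.

\textit{Part (c).} For a control vector $x$ let $\zeta(x)=\{\sum_l(x_l-\bar x)^2\}^{1/2}$. This is a permutation-invariant seminorm that vanishes on constant vectors. For any $c\in\RR^n$ and $j\geq2$, the vector $c_{-j}$ is a rearrangement of $c_{-1}$ with $c_j$ replaced by $c_1$. These $n-1$ rearranged vectors sum to $(n-2)c_{-1}$ plus a constant vector. The triangle inequality gives
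\begin{equation}\label{eq:triangle}
\sum_{j\geq2}\zeta(c_{-j})\geq(n-2)\,\zeta(c_{-1}).
\end{equation}

For $\epsilon>0$ let $f^\epsilon$ be the minimum of the functions
\begin{align*}
&\{A_1d+\epsilon(n-2)\zeta\}/\Gamma,&&A_1d-\epsilon\zeta,\\
&A_{n-1}d/\Gamma-\epsilon\zeta,&&A_{n-1}d+\epsilon\Gamma(n-2)\zeta,\\
&A_kd/\Gamma,&&A_kd\qquad(1<k<n-1).
\end{align*}
To check (\ref{eq:vertex}), use the row belonging to $k$. Bound $f^\epsilon$ by its left entry when $w_j=\Gamma$ and by its right entry when $w_j=1$. The terms in $\epsilon$ have a nonpositive sum by (\ref{eq:triangle}), applied with the exceptional individual in the first position. So $f^\epsilon$ is valid. Also $f^\epsilon\geq f_0-\epsilon\zeta$ everywhere.

Consider $S(r)$ with $r$ on the compact sphere $\{\bar r=0,\ \|r\|=1\}$, and fix a point $r^0$ of that sphere. If $r^0_j\neq0$, then for $r$ near $r^0$ and all small $\epsilon$, the minimum defining $f^\epsilon(o_j)$ is attained by the function with the extreme coefficient of $d$. In that case $w_j(f^\epsilon-f_0)(o_j)\geq\epsilon(n-2)\zeta(r_{-j})$. Therefore
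\begin{equation}\label{eq:gain}
\frac1\epsilon\sum_jw_j(f^\epsilon-f_0)(o_j)\geq(n-2)\sum_{j:r_j^0\neq0}\zeta(r_{-j})-\Gamma\sum_{j:r_j^0=0}\zeta(r_{-j}).
\end{equation}

On the sphere, $\zeta(r_{-j})^2=1-nr_j^2/(n-1)\leq1$. Let $p\geq2$ be the number of nonzero entries of $r^0$. At $r=r^0$ the last sum in (\ref{eq:gain}) is at most $n-2$. The first sum on the right equals $\{2(n-2)/(n-1)\}^{1/2}$ if $p=2$. If $p\geq3$ it is at least the corresponding sum of squares, $p-n/(n-1)\geq5/3$. In both cases it exceeds $\Gamma$. So the right side of (\ref{eq:gain}) is bounded away from zero near $r^0$.

By compactness there is a single $\epsilon>0$ for which $\sum_jw_j(f^\epsilon-f_0)(o_j)$ is bounded away from zero on the whole sphere. This quantity and the bias of $S(r)$ are both translation invariant and positively homogeneous in $r$, and the bias is bounded on the sphere. Hence there is $\gamma>0$ such that the quantity is at least $\gamma$ times the bias for every $r$. Combining this with (\ref{eq:lone}) gives
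\[
\theta_\Gamma(P_\nu)\geq E_{P_\nu}f^\epsilon\geq-(1-2/n-\gamma)\,\beta(\nu)
\]
for every $\nu$. \qed

\end{document}
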